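# Exact Isoperimetric Exponents for Edit Distances over Arbitrary Finite Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest possible measure of the edit-distance neighborhood of a set of words with given measure. For every finite alphabet and every product measure with identical factors, we determine this minimum up to a polynomial factor. The result covers the Levenshtein distance, the insertion–deletion distance, and any prescribed numbers of deletions, insertions, and substitutions. In particular, it settles on the exponential scale the isoperimetric problem for the sequence–subsequence relation, whose uniform binary case was solved by Ahlswede and Cai. The exponent has a single-letter formula and is attained by a concatenation of two type classes. For insertions and deletions under the uniform measure, one type class suffices. Consequently, the insertion–deletion exponent can differ from the Hamming exponent. The proofs use a sequential random editor, a change of measure, and a fixed-point argument.

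## I. Introduction

The theorems of Kruskal and Katona [1], [2] and of Harper [3] identify the set systems with the smallest shadows and the smallest Hamming neighborhoods. The same questions arise for words when letters are deleted or inserted. These are the basic operations of synchronization-error channels and of string comparison [4].

For binary words, Danh and Daykin [5] and Ahlswede and Cai [6] found the sets with the smallest deletion shadow. Ahlswede and Cai also proved an isoperimetric theorem for the sequence–subsequence relation. For three or more letters, Leck [7] showed that the optimal sets for the deletion shadow cannot be the initial segments of any order. Shaw [8] recently found optimal sets for that shadow at many cardinalities. When the set consists of one word, Pi and Zhang [9] determined the smallest ball for prescribed numbers of all three operations. To our knowledge, for mixed operations over a general alphabet, even the exponential order of the smallest neighborhood of a set was unknown.

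More is known when only substitutions are allowed. Ahlswede and Zhang [10] characterized the isoperimetric exponent for additive costs on finite product spaces, using the inherently typical subset lemma of [11]. Yu [12] extended their result to Polish spaces, gave a dual formula, and showed that a binary auxiliary variable suffices. These theorems compare the $i$-th letter of one word with the $i$-th letter of the other. They do not apply to edit distances, where the alignment is part of the optimization.

We now formulate the problem. Let $\mathcal X$ have $q\ge2$ letters, and let $P$ be a distribution on $\mathcal X$ with full support. For a word $y$, or a set $B$ of words of equal length, $P(y)$ and $P(B)$ denote the product measure.

An *operation* is a pair $(x,y)\in(\mathcal X\cup\{*\})^2\setminus\{(*,*)\}$. It is a deletion if $y=*$, an insertion if $x=*$, a copy if $x=y$, and a substitution otherwise. A *script* is a finite sequence of operations. Its input and output are the words formed by its first and second coordinates, with every $*$ removed.

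Let $A\subseteq\mathcal X^n$ and $v=(s,t,r)\in\mathbb Z_+^3$ with $s\le n$. We write $A^v\subseteq\mathcal X^{n-s+t}$ for the set of outputs of scripts that have input in $A$, exactly $s$ deletions, exactly $t$ insertions, and at most $r$ substitutions.

A *budget* is a finite nonempty set $K$ of such triples with two properties:

- All its members give the same output length $m=n-s+t$.
- For every $k\in\operatorname{conv}K$, the coordinatewise floor $\lfloor k\rfloor$ belongs to $K$.

Put $A^K:=\bigcup_{v\in K}A^v$. Every singleton is a budget. The main examples are as follows.

| Neighborhood | Budget $K$ |
|---|---|
| Deletion shadow, insertion shadow | $\{(s,0,0)\}$, $\{(0,t,0)\}$ |
| Common subsequence of length $n-d$ | $\{(d,d,0)\}$ |
| Hamming distance at most $d$ | $\{(0,0,d)\}$ |
| Levenshtein distance at most $d$, output length $m$ | $\{(s,t,r):s\le n,\ t-s=m-n,\ s+t+r\le d\}$ |

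In the last row, the three operations may also be given arbitrary positive weights.

For $\alpha\ge0$, the isoperimetric function and its exponent are
$$
\Gamma^{(n)}(\alpha,K):=\min_{A\subseteq\mathcal X^n:\ P(A)\ge e^{-n\alpha}}P(A^K),
\qquad
E^{(n)}(\alpha,K):=-\frac1n\log\Gamma^{(n)}(\alpha,K).
$$

### A. Our Contributions

1. We determine $\Gamma^{(n)}(\alpha,K)$ up to a polynomial factor, uniformly in $n$, $\alpha$, and $K$. This gives the exact exponent for every example above. For substitutions alone, it recovers the known exponent with error $O(n^{-1}\log n)$.

2. For the uniform measure and any numbers of insertions and deletions, we show that a single type class is optimal up to a polynomial factor. Apart from rounding, its type takes at most three values.

3. We show that the insertion–deletion and Hamming exponents differ for the uniform measure on four letters.

We do not identify exact minimizers at finite length. For pure deletions under the uniform measure, the results of [5], [6], [8] are sharper than ours.

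### B. Organization

Section II states the results. Sections III and IV prove Theorems 1 and 2, respectively.

### C. Notations

Logarithms are natural, and $D(Q\|P)$ is the relative entropy. We write $Q[\varphi]:=\sum_xQ(x)\varphi(x)$ and $\|f\|_\beta:=(P[f^\beta])^{1/\beta}$. For a nonnegative vector $\nu$, $|\nu|$ is the sum of its entries. Inequalities between vectors are coordinatewise. The support function of $K$ is $h_K(\theta):=\max_{k\in K}\langle\theta,k\rangle$.

A type class is the set of all words of a given length with given letter frequencies. If $T\subseteq\mathcal X^\ell$ has type $Q$, then [13, Ch. 2]
$$
(\ell+1)^{-q}e^{-\ell D(Q\|P)}\le P(T)\le e^{-\ell D(Q\|P)}. \tag{1}
$$

Throughout,
$$
p:=\min_xP(x),\qquad N:=2+n+\max_{k\in K}\|k\|_\infty .
$$
The letter $C$ denotes a positive constant that depends only on $P$ and may change from line to line.

## II. Main Results

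### A. Isoperimetric Exponent for General Budgets

Let $\theta=(a,b,c)\in\mathbb R_+^3$. Its entries serve as the prices of a deletion, an insertion, and a substitution. Define the polytope of densities
$$
\mathcal F(\theta):=\Big\{f:\mathcal X\to\mathbb R\ :\ P[f]=1,\ \ e^{-b}\le f\le e^{a},\ \ \max f\le e^c\min f\Big\},
$$
and put
$$
\Lambda_\theta(\beta):=\max_{f\in\mathcal F(\theta)}\log\|f\|_\beta,
\qquad
J_\theta(\alpha):=\inf_{\beta\ge1}\Big\{\frac\alpha\beta+\Lambda_\theta(\beta)\Big\}.
$$
For a nonempty compact set $\mathcal K\subseteq\mathbb R_+^3$, define
$$
\psi(\alpha,\mathcal K):=\sup_{\theta\in\mathbb R_+^3}\big\{J_\theta(\alpha)-h_{\mathcal K}(\theta)\big\}. \tag{2}
$$
Both $J_\theta$ and $\psi$ take values in $[0,\alpha]$. Both are nondecreasing and $1$-Lipschitz in $\alpha$. Moreover, $J_\theta$ is nondecreasing in $\theta$.

**Theorem 1** (Isoperimetric Function up to a Polynomial Factor). *There is a constant $C$, depending only on $P$, such that the following hold for all $n\ge1$, all $\alpha\ge0$, and all budgets $K$.*

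1. *Every $A\subseteq\mathcal X^n$ with $P(A)\ge e^{-n\alpha}$ satisfies*
$$P(A^K)\ge N^{-C}e^{-n\psi(\alpha,K/n)}.$$

2. *Some $A\subseteq\mathcal X^n$ with $P(A)\ge e^{-n\alpha}$ satisfies*
$$P(A^K)\le N^{C}e^{-n\psi(\alpha,K/n)}.$$
*This set can be taken to be either $\mathcal X^n$ or a concatenation $T_1\times T_2$ of two type classes.*

*In particular, $\big|E^{(n)}(\alpha,K)-\psi(\alpha,K/n)\big|\le Cn^{-1}\log N$.*

**Example 1** (Levenshtein Distance). Let $m=n$, and let the radius $d\le n$ be even. Then $h_K(a,b,c)=d\max\{(a+b)/2,\,c\}$. By the monotonicity of $J_\theta$, the exponent equals
$$
\sup_{a,b\ge0}\Big\{J_{(a,\,b,\,(a+b)/2)}(\alpha)-\frac dn\cdot\frac{a+b}2\Big\}+O\Big(\frac{\log N}{n}\Big).
$$

**Remark 1.** To prove Statement 1, we reveal a random word of $A$ letter by letter and act on the conditional law of the next letter. This general approach goes back to Marton [14] and to Ahlswede, Yang, and Zhang [10], [11]. Two further ingredients are needed here. One is a change of measure that remains valid when the alignment is hidden. The other is a choice of prices under which the realized numbers of operations meet the budget up to an additive constant. The second ingredient replaces the inherently typical subset lemma and gives the polynomial precision.

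### B. Insertions and Deletions under the Uniform Measure

Let $P$ be uniform and let $a,b\ge0$. Start with the constant function $e^{-b}$. Raise its entries to $e^a$ one after another, stopping as soon as their mean is $1$. Denote the resulting function by $f_{a,b}$. At most one of its entries lies strictly between $e^{-b}$ and $e^a$.

**Theorem 2** (Optimality of One Type Class). *Let $P$ be uniform and $K=\{(s,t,0)\}$. Put $\sigma=s/n$, $\tau=t/n$, and $\rho=1-\sigma+\tau$.*

1. *The set in Statement 2 of Theorem 1 can be taken to be $\mathcal X^n$ or a single type class. Moreover,*
$$
\psi(\alpha,K/n)=\sup_{a,b\ge0}\ \inf_{\beta\ge1}\Big\{\frac\alpha\beta+\log\|f_{a,b}\|_\beta-a\sigma-b\tau\Big\}. \tag{3}
$$

2. *With $Q,Q'$ ranging over distributions on $\mathcal X$,*
$$
\psi(\alpha,K/n)=\sup_{Q:\ D(Q\|P)\le\alpha}\ \ \min_{Q':\ \sum_x\min\{Q(x),\,\rho Q'(x)\}\ge1-\sigma}\ \rho D(Q'\|P). \tag{4}
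$$
*The supremum may be restricted to those $Q$ that have at most one entry strictly between $\min Q$ and $\max Q$.*

### C. Comparison with the Hamming Distance

A substitution is a deletion followed by an insertion, so $A^{(0,0,d)}\subseteq A^{(d,d,0)}$ for $d\le n$. The two sets coincide when $A$ is a type class. Nevertheless, the two isoperimetric exponents are different.

**Corollary 1.** *Let $P$ be uniform on four letters, $\alpha=0.296$, and $d=0.365n$, where $200\mid n$. Every $A$ with $P(A)\ge e^{-n\alpha}$ satisfies $P(A^{(d,d,0)})\ge n^{-C}$. On the other hand, $\Gamma^{(n)}(\alpha,\{(0,0,d)\})$ is exponentially small in $n$.*

*Proof.* Write $\mathrm d(u\|w)$ for the binary relative entropy. Suppose that the total variation distance between $Q$ and $P$ exceeds $0.365$. Then some set of one or two letters has $Q$-probability exceeding its $P$-probability by more than $0.365$. By data processing,
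$$
D(Q\|P)\ge\min\{\mathrm d(0.615\|\tfrac14),\ \mathrm d(0.865\|\tfrac12)\}>0.2968>\alpha .
$$
Thus $Q'=P$ is feasible in (4) for every admissible $Q$. Hence $\psi=0$, and Theorem 1 gives the first claim.

For the second claim, note that
$$
\tfrac12\mathrm d(0.84\|\tfrac12)+\tfrac12\mathrm d(0.64\|\tfrac14)<0.2955<\alpha .
$$
Let $S(x)$ be the number of letters from $\{1,2\}$ in the first half of $x$, plus the number of letters $1$ in the second half. By (1), if $\zeta>0$ is small, then $A=\{S\ge(0.74+\zeta)n\}$ has measure at least $e^{-n\alpha}$ for large $n$. Its Hamming neighborhood of radius $d$ lies in $\{S\ge(0.375+\zeta)n\}$. Since $S$ has mean $0.375n$, Hoeffding's inequality completes the proof. ∎

The benefit of concatenating two types in Hamming-type problems is known from [10], [12], [15]. By Theorem 2, it disappears for insertions and deletions under the uniform measure.

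## III. Proof of Theorem 1

### A. Statement 1

Fix $A$ with $P(A)\ge e^{-n\alpha}$. Since $P(A^K)\ge p^m\ge p^N$ and $\psi\ge0$, we may assume that $N$ exceeds a constant depending on $P$. Set
$$
\eta:=N^{-1},\qquad\varepsilon:=N^{-3},\qquad L:=4\log N .
$$

**Step 1: Changing the Number of Operations**

**Lemma 1.** *Let $v$ and $v'$ be triples with entries at most $2N$ and first entry at most $n$. Suppose that $v'$ is obtained by increasing one entry of $v$ by one. Then*
$$P(A^v)\le P(A^{v'})\le CN\,P(A^v).$$

*Proof.* Undoing one operation shows that each word of $A^{v'}$ is within one edit of a word of $A^v$. Each word of $A^v$ has at most $CN$ such neighbors, and their measures exceed its own by a factor of at most $1/p$. This proves the upper bound.

For the lower bound, write $v=(s,t,r)$. An extra substitution only enlarges the set. With an extra insertion, $A^{v'}\supseteq A^v\times\mathcal X$.

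With an extra deletion, we have $s<n$. It suffices to show that removing the last letter of any word of $A^v$ gives a word of $A^{v'}$. If that letter came from a copy or a substitution, change this operation to a deletion. If it was inserted, remove the insertion. Then replace one copy or substitution, which exists because $s<n$, by a deletion and an insertion. ∎

**Step 2: A One-Letter Editing Rule**

For $\theta=(a,b,c)$, let $\theta(x,y)$ be the price of the operation $(x,y)$, with copies free. Given a distribution $\mu$ on $\mathcal X$, consider the nonnegative vectors $\pi$, indexed by operations, that satisfy
$$
\sum_{y\in\mathcal X\cup\{*\}}\pi(x,y)=\mu(x)\qquad(x\in\mathcal X).
$$
There is no upper bound on the insertion masses $\pi(*,y)$. For $y\in\mathcal X$, define
$$
\nu(y):=\sum_{x\in\mathcal X\cup\{*\}}\pi(x,y),\qquad z:=|\nu|+\eta,\qquad g(y):=\frac{\nu(y)}{zP(y)},
$$
and put $g(*):=1$. We choose $\pi$ to minimize
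$$
\Phi(\pi):=\sum_{y\in\mathcal X}\nu(y)\log g(y)+\eta\log\frac\eta z+\sum_{(x,y)}\theta(x,y)\pi(x,y)+\frac\varepsilon2\|\pi\|_{\ell^2}^2 .
$$

**Lemma 2.** *The minimizer exists, is unique, and has $g>0$. There is a constant $C_0$, depending only on $P$, such that the following hold with $\theta^+:=(a,\,b+C_0/N,\,c)$.*

1. *There is $f\in\mathcal F(\theta^+)$ such that, whenever $\pi(x,y)>0$,*
$$
\log g(y)+\theta(x,y)\le
\begin{cases}\log f(x)+\varepsilon,&x\in\mathcal X,\\ 0,&x=*.\end{cases} \tag{5}
$$

2. *For fixed $\mu$, the minimizers at $\theta$ and $\theta'$ satisfy $\|\pi-\pi'\|_{\ell^1}\le CN^3\|\theta-\theta'\|_\infty$.*

3. *If $a=L$, the total deletion mass is zero. If $b=L$, the total insertion mass is at most $CN^{-2}$. If $c=L$, the total substitution mass is at most $CN^{-2}$.*

*Proof.* The function $(u,z)\mapsto u\log(u/z)$ is jointly convex, so $\Phi$ is $\varepsilon$-strongly convex. By the log-sum inequality and $\log(1+u)\le\sqrt u$, the first two terms of $\Phi$ sum to at least
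$$
|\nu|\log\frac{|\nu|}{z}+\eta\log\frac\eta z\ge-1-\sqrt{|\nu|}.
$$
Also, $|\nu|\le(q+1)\|\pi\|_{\ell^2}$. Hence $\Phi$ is coercive and has a unique minimizer.

The vector that only copies has $\Phi\le C$. So the minimizer satisfies $\varepsilon\|\pi\|_{\ell^2}^2\le C+C\|\pi\|_{\ell^2}^{1/2}$, which gives
$$
\|\pi\|_{\ell^2}\le C_0N^2,\qquad z\le CN^2 . \tag{6}
$$
If $\nu(y)=0$, adding insertion mass $u$ at $y$ would change $\Phi$ by $u\log u+O(u)$, which is negative for small $u$. Thus $g>0$, and at the minimizer
$$
\frac{\partial\Phi}{\partial\pi(x,y)}=\log g(y)+\theta(x,y)+\varepsilon\pi(x,y).
$$

For an insertion, this derivative is nonnegative, and it vanishes if $\pi(*,y)>0$. This proves the second case of (5). Together with (6), it also gives $g(y)\ge e^{-b-C_0/N}$ for every $y\in\mathcal X$.

Let $x\in\mathcal X$ and $\pi(x,y)>0$. Mass can be moved from $(x,y)$ to any $(x,y')$, and $\pi(x,y')\le1$. Optimality therefore gives
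$$
\log g(y)+\theta(x,y)\le\log\tilde f(x)+\varepsilon,
\qquad
\tilde f(x):=\min\Big\{g(x),\ e^a,\ e^c\min_{\mathcal X}g\Big\}.
$$
We have $P[\tilde f]\le P[g]=|\nu|/z<1$ and $\min\tilde f=\min_{\mathcal X}g$. Choose $u\in[0,1]$ so that $f:=\max\{\tilde f,u\}$ has $P[f]=1$. Then $f\in\mathcal F(\theta^+)$, and (5) follows.

For the second claim, the objectives at $\theta$ and $\theta'$ differ by a linear function whose coefficients are at most $\|\theta-\theta'\|_\infty$ in absolute value. Strong convexity gives $\varepsilon\|\pi-\pi'\|_{\ell^2}\le(q+1)\|\theta-\theta'\|_\infty$.

For the third claim, $f\le1/p$. So (5) shows that every operation of positive mass has $\log g(y)+\theta(x,y)\le C$. For large $N$, this excludes deletions of price $L$. An insertion or substitution of price $L$ and positive mass has $g(y)\le CN^{-4}$. By (6), its mass is at most $\nu(y)=zP(y)g(y)\le CN^{-2}$. ∎

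**Step 3: The Random Editor and a Change of Measure**

Let $X\sim P(\cdot\mid A)$. For each proper prefix $w$ of a word of $A$, let $\mu_w$ be the conditional law of the next letter. Fix $\theta$ and apply Lemma 2 to $\mu_w$, obtaining $\pi_w,\nu_w,z_w,g_w,f_w$. Let $\iota_w$ and $\delta_w$ be the total insertion and deletion masses of $\pi_w$. Then
$$
|\pi_w|=1+\iota_w=|\nu_w|+\delta_w . \tag{7}
$$

The editor starts at the empty prefix. At prefix $w$, it chooses the operation $(x,y)$ with probability $\pi_w(x,y)/(1+\iota_w)$. It stays at $w$ if $x=*$, and moves to $wx$ otherwise. It stops when the prefix has length $n$.

The input of the resulting script has the law of $X$, and we identify the two. Denote the output by $Y$, and let $V$ be the vector of the numbers of deletions, insertions, and substitutions. Then $Y\in A^V$. We write $\mathbb P_\theta$ and $\mathbb E_\theta$ for probability and expectation under this editor.

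**Lemma 3.** *For every triple $v$ with entries at most $2N$ and first entry at most $n$,*
$$
P(A^v)\ge C^{-1}\,\mathbb P_\theta(V=v)^2\,\exp\big\{\langle\theta,v\rangle-nJ_{\theta^+}(\alpha)\big\}.
$$

*Proof.* Let $G$ be the product of $g_w(y)$ over all operations $(x,y)$ of the script, where $w$ is the prefix at which the operation is chosen. We first show that, for every word $y=y_1\cdots y_\ell$,
$$
\mathbb E_\theta\big[G^{-1}\mathbf 1\{Y=y,\ V=v\}\big]\le C\,P(y). \tag{8}
$$

Consider states $(w,j)$, meaning that $w$ has been read and $y_1\cdots y_j$ has been written. At such a state, assign weights to operations as follows.

- A deletion $e$ has weight $\dfrac{\pi_w(e)}{(1+\iota_w)(1+\eta)}$.
- If $j<\ell$, an operation $e$ that writes $y_{j+1}$ has weight $\dfrac{\pi_w(e)}{(1+\iota_w)(1+\eta)\,g_w(y_{j+1})P(y_{j+1})}$.
- Every other operation has weight zero.

By the definition of $g_w$ and by (7), the weights at each state sum to at most
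$$
\frac{\delta_w+z_w}{(1+\iota_w)(1+\eta)}=\frac{1+\iota_w+\eta}{(1+\iota_w)(1+\eta)}\le1 .
$$
They define a substochastic Markov chain, stopped when $|w|=n$. Hence the products of the weights along the complete scripts with output $y$ sum to at most $1$.

For a script with $k$ operations, this product equals its $\mathbb P_\theta$-probability divided by $(1+\eta)^kGP(y)$. On $\{V=v\}$ we have $k\le3N$, so $(1+\eta)^k\le e^3$. This proves (8).

Put $F(x):=\prod_{i=1}^nf_{x_1\cdots x_{i-1}}(x_i)$. Summing (5) along the script gives
$$\log G+\langle\theta,V\rangle\le\log F(X)+n\varepsilon .$$
Summing (8) over $y\in A^v$ therefore yields
$$
e^{\langle\theta,v\rangle}\,\mathbb E_\theta\big[F(X)^{-1}\mathbf 1\{V=v\}\big]\le C\,P(A^v). \tag{9}
$$

Fix $\beta\ge1$. Every $f_w$ lies in $\mathcal F(\theta^+)$. Summing out the letters from the last to the first, we get
$$
\mathbb E\,F(X)^\beta\le e^{n\alpha}\sum_{x\in A}P(x)F(x)^\beta\le e^{n\alpha+n\beta\Lambda_{\theta^+}(\beta)} .
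$$
Hölder's inequality now gives
$$
\begin{aligned}
\mathbb E_\theta\big[F(X)^{-1}\mathbf 1\{V=v\}\big]
&\ge\mathbb P_\theta(V=v)^{1+1/\beta}\big(\mathbb E\,F(X)^\beta\big)^{-1/\beta}\\
&\ge\mathbb P_\theta(V=v)^2\,e^{-n(\alpha/\beta+\Lambda_{\theta^+}(\beta))}.
\end{aligned}
$$
Substitute this into (9) and optimize over $\beta$. ∎

**Step 4: Choosing the Prices**

The vector $V$ need not concentrate, because the conditional laws may differ greatly between words of $A$. We therefore find suitable prices for each realization and then apply the pigeonhole principle. The fixed-point map below is the usual price-adjustment map of equilibrium theory.

**Lemma 4.** *There are $\theta\in[0,L]^3$, $v\in\mathbb Z_+^3$, and $k\in K$ such that*
$$
\mathbb P_\theta(V=v)\ge N^{-C},\qquad v\le k+(3,3,3),\qquad\langle\theta,v\rangle\ge h_K(\theta)-10L .
$$

*Proof.* Divide $[0,L]^3$ into $N^{60}$ cubes of side $\Delta:=LN^{-20}$. Call their vertices grid points.

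*A coupling.* Use one word $X$ for all grid points. Independently of $X$ and of one another, take for each $i\le n$ a uniform variable $U_i$ on $[0,1]$, an exponential variable $\xi_i$ of mean one, and a unit-rate Poisson process $\Pi_i$.

Fix a grid point $\theta$, and let $w=X_1\cdots X_{i-1}$. Make $\Pi_i(\iota_w\xi_i)$ insertions before reading $X_i$. This number is geometric with mean $\iota_w$, as it is for the editor. Next, divide $[0,1]$ into three consecutive intervals. Their lengths are the probabilities of substitution, deletion, and copy, in this order, under $\pi_w(X_i,\cdot)/\mu_w(X_i)$. The interval containing $U_i$ decides which kind of operation is applied to $X_i$. The resulting count vector $V(\theta)$ has the law of $V$ under $\mathbb P_\theta$.

*Variation within a cube.* Fix a cube. Let $R_i$ be the difference between the largest and smallest numbers of insertions at position $i$ over its eight vertices. Let $B_i$ indicate that the kind of operation applied to $X_i$ is not the same at all eight vertices.

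Condition on all variables with index less than $i$. Then $X_i$ has law $\mu_w$, and $R_i$ and $B_i$ are independent. The variable $R_i$ is geometric, with mean equal to the difference between the largest and smallest values of $\iota_w$.

By Statement 2 of Lemma 2, this mean is at most $\gamma:=CN^3\Delta$. The same statement shows that the interval endpoints vary by at most $CN^3\Delta/\mu_w(X_i)$. Averaging over $X_i$, and enlarging the constant in $\gamma$, we see that $B_i=1$ with conditional probability at most $\gamma$.

Thus $R_i+B_i\ge j$ with conditional probability at most $(2\gamma)^j$, for every $j\ge1$. A union bound over the multisets of four indices gives
$$
\mathbb P\Big(\sum_i(R_i+B_i)\ge4\Big)\le(2n\gamma)^4\le CL^4N^{-64}.
$$
Hence, with probability at least $1-CL^4N^{-4}$,
$$
\|V(\theta)-V(\theta')\|_\infty\le3\quad\text{whenever $\theta,\theta'$ are vertices of one cube.} \tag{10}
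$$

*The upper faces.* We use Statement 3 of Lemma 2. There is no deletion at a grid point with $a=L$. An insertion at position $i$ for some grid point with $b=L$ requires $\Pi_i(CN^{-2}\xi_i)>0$. A substitution at position $i$ for some grid point with $c=L$ requires $U_i\le CN^{-2}/\mu_w(X_i)$. Each of these events has probability at most $CN^{-2}$. So, with probability at least $1-C/N$,
$$
V_j(\theta)=0\quad\text{at every grid point with $\theta_j=L$},\qquad j=1,2,3. \tag{11}
$$

*A fixed point.* For large $N$, (10) and (11) hold together with probability at least $1/2$. Fix such a realization. Extend $V$ multilinearly on each cube to a continuous map $\bar V$ on $[0,L]^3$. By Brouwer's theorem, the map
$$
(\theta,k)\longmapsto\Big(\operatorname{proj}_{[0,L]^3}\big(\theta+\bar V(\theta)-k\big),\ \operatorname{proj}_{\operatorname{conv}K}(k+\theta)\Big)
$$
has a fixed point $(\bar\theta,\bar k)$ in $[0,L]^3\times\operatorname{conv}K$. Here the projections are Euclidean.

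The second fixed-point equation gives $\langle\bar\theta,\bar k\rangle=h_K(\bar\theta)$. The first has two consequences. If $\bar V_j(\bar\theta)>\bar k_j$, then $\bar\theta_j=L$, which is impossible by (11). If $\bar V_j(\bar\theta)<\bar k_j$, then $\bar\theta_j=0$. Therefore
$$
\bar V(\bar\theta)\le\bar k,\qquad\langle\bar\theta,\bar V(\bar\theta)\rangle=h_K(\bar\theta).
$$

Let $\theta$ be a vertex of a cube containing $\bar\theta$, and put $k:=\lfloor\bar k\rfloor\in K$. By (10), $\|V(\theta)-\bar V(\bar\theta)\|_\infty\le3$. Since $V(\theta)$ is an integer vector, $V(\theta)\le k+(3,3,3)$. Moreover,
$$
\langle\theta,V(\theta)\rangle\ge\langle\bar\theta,\bar V(\bar\theta)\rangle-3\Delta N-9L\ge h_K(\theta)-6\Delta N-9L\ge h_K(\theta)-10L .
$$

Thus, with probability at least $1/2$, there is a grid point $\theta$ for which $v=V(\theta)$ satisfies the last two requirements of the lemma. There are at most $(N^{20}+1)^3(2N+1)^3$ such pairs $(\theta,v)$. For one of them, the event $\{V(\theta)=v\}$ has probability at least $N^{-C}$. ∎

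**Step 5: Conclusion**

Take $\theta,v,k$ from Lemma 4, and let $v\wedge k$ be the coordinatewise minimum of $v$ and $k$. At most nine unit increases lead from $v\wedge k$ to $v$. Lemma 1 gives
$$
P(A^K)\ge P(A^k)\ge P(A^{v\wedge k})\ge(CN)^{-9}P(A^v).
$$
Also, $h_K(\theta^+)\le h_K(\theta)+C_0$. By Lemmas 3 and 4,
$$
P(A^K)\ge N^{-C}\exp\big\{h_K(\theta^+)-nJ_{\theta^+}(\alpha)\big\}\ge N^{-C}e^{-n\psi(\alpha,K/n)} .
$$
This proves Statement 1.

### B. Statement 2

The reduction to two distributions is a Carathéodory argument, as in the additive case [12].

**Lemma 5.** *For $u>0$ and $\theta\in\mathbb R_+^3$, there are weights $\lambda_1,\lambda_2\ge0$ with sum $1$, distributions $Q_1,Q_2$, and functions $f_1,f_2\in\mathcal F(\theta)$ such that*
$$
\sum_{j}\lambda_jD(Q_j\|P)\le u,\qquad\sum_j\lambda_jQ_j[\log f_j]\ge J_\theta(u),\qquad Q_j[\log f_j]\ge0\quad(j=1,2).
$$

*Proof.* Let $S\subseteq\mathbb R^2$ consist of the points $(D(Q\|P),Q[\log f])$, where $Q$ is a distribution and $f\in\mathcal F(\theta)$. This set is compact and contains $(0,0)$. The function
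$$\phi(u):=\max\{y:(x,y)\in\operatorname{conv}S,\ x\le u\}$$
is concave and nondecreasing. For $u>0$, concave duality and the Gibbs variational formula give
$$
\phi(u)=\inf_{\gamma>0}\Big\{\gamma u+\max_{(x,y)\in S}(y-\gamma x)\Big\}
=\inf_{\gamma>0}\Big\{\gamma u+\max_{f\in\mathcal F(\theta)}\gamma\log P[f^{1/\gamma}]\Big\}.
$$
For $\gamma\le1$, the expression in braces is at least $J_\theta(u)$ by definition. For $\gamma>1$, the choice $f=1$ shows that it is at least $u\ge J_\theta(u)$. Hence $\phi(u)\ge J_\theta(u)$.

A point attaining $\phi(u)$ lies on the boundary of $\operatorname{conv}S$, so it is a convex combination of two points of $S$. If either of these has negative second coordinate, replace it by $(0,0)$. ∎

Put $u:=\alpha-C_1n^{-1}\log N$, where $C_1$ is specified below. If $u\le0$, then $A=\mathcal X^n$ proves the statement, because $\psi\le\alpha$. Otherwise, fix $\theta$ and apply Lemma 5.

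Let $n_1=\lfloor\lambda_1n\rfloor$ and $n_2=n-n_1$. For $j=1,2$, round each $n_jQ_j(x)$ down, and give the remaining positions to a letter that maximizes $f_j$. Let $T_j\subseteq\mathcal X^{n_j}$ be the resulting type class, and set $A:=T_1\times T_2$.

The rounding changes each letter count by at most $q$. It therefore changes $n_jD(Q_j\|P)$ by at most $C\log N$. By (1) and the bound $D(Q_j\|P)\le\log(1/p)$, we have $P(A)\ge N^{-C_1}e^{-nu}$ for a constant $C_1$ depending only on $P$. We use this constant in the definition of $u$, so that $P(A)\ge e^{-n\alpha}$.

Extend $f_1$ and $f_2$ multiplicatively to words. The rounding does not decrease the mean of $\log f_j$, and $0\le Q_j[\log f_j]\le\log(1/p)$. Hence
$$
f_1(x')f_2(x'')\ge p\,e^{nJ_\theta(u)}\qquad(x'\in T_1,\ x''\in T_2).
$$

A script with input $x'x''$ splits into two scripts with inputs $x'$ and $x''$. Let $y'$ and $y''$ be their outputs. By the definition of $\mathcal F(\theta)$, a deletion, an insertion, and a substitution multiply the value of $f_j$ on a word by at least $e^{-a}$, $e^{-b}$, and $e^{-c}$, respectively. So every $y\in A^K$ has a splitting $y=y'y''$ with
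$$
f_1(y')f_2(y'')\ge p\,e^{nJ_\theta(u)-h_K(\theta)} .
$$
For each of the $m+1$ splitting positions, the left-hand side has mean $1$ under the product measure. Markov's inequality and the Lipschitz property of $J_\theta$ give
$$
P(A^K)\le\frac{m+1}{p}\,e^{h_K(\theta)-nJ_\theta(u)}\le N^Ce^{h_K(\theta)-nJ_\theta(\alpha)} .
$$
Choosing $\theta$ to attain the supremum in (2) within $1/n$ completes the proof of Theorem 1. ∎

## IV. Proof of Theorem 2

### A. Statement 1

Here $h_K(\theta)=as+bt$ does not depend on $c$. We may therefore take $c=a+b$ in (2), which makes the ratio constraint in $\mathcal F(\theta)$ redundant.

For $f\in\mathcal F(\theta)$, the sum of the $j$ largest entries is at most
$$\min\{je^a,\ q-(q-j)e^{-b}\}.$$
The function $f_{a,b}$ attains this bound for every $j$, so it majorizes every member of $\mathcal F(\theta)$. By Karamata's inequality, $\Lambda_\theta(\beta)=\log\|f_{a,b}\|_\beta$ for all $\beta\ge1$. This proves (3).

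We next show that, for every $u\ge0$, there is a single pair $(Q,f)$ with $f\in\mathcal F(\theta)$ and
$$
D(Q\|P)\le u,\qquad Q[\log f]\ge J_\theta(u). \tag{12}
$$
For $\beta\ge1$, let $Q_\beta$ be the distribution proportional to $f_{a,b}^\beta$. Its relative entropy with respect to $P$ is continuous and nondecreasing in $\beta$, and
$$
Q_\beta[\log f_{a,b}]=\frac{D(Q_\beta\|P)}\beta+\Lambda_\theta(\beta).
$$
There are three cases.

- If $D(Q_\beta\|P)=u$ for some $\beta\ge1$, take $(Q,f)=(Q_\beta,f_{a,b})$.

- If $D(Q_\beta\|P)<u$ for all $\beta\ge1$, take $f=f_{a,b}$ and $Q=\lim_{\beta\to\infty}Q_\beta$. Then
$$Q[\log f]=\log\max f=\lim_{\beta\to\infty}\Lambda_\theta(\beta)\ge J_\theta(u).$$

- If $D(Q_1\|P)>u$, choose $\lambda\in[0,1]$ so that $f:=(1-\lambda)f_{a,b}+\lambda$ and $Q:=fP$ satisfy $D(Q\|P)=u$. Then $Q[\log f]=u\ge J_\theta(u)$.

Thus Lemma 5 holds with $\lambda_1=1$, and the construction in Section III-B gives a single type class. In all three cases, at most one entry of $Q$ lies strictly between $\min Q$ and $\max Q$.

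### B. Statement 2

Let $\varphi(Q)$ denote the inner minimum in (4). Fix $a,b\ge0$, put $\theta=(a,b,a+b)$, and take $(Q,f)$ from (12) with $u=\alpha$. For every feasible $Q'$, the positive and negative parts of $\rho Q'-Q$ have masses at most $\tau$ and $\sigma$, respectively. Since $P[f]=1$ and $-b\le\log f\le a$,
$$
\rho D(Q'\|P)\ge\rho Q'[\log f]\ge Q[\log f]-a\sigma-b\tau\ge J_\theta(\alpha)-a\sigma-b\tau .
$$
Taking the supremum over $a$ and $b$ shows that the right-hand side of (4) is at least $\psi(\alpha,K/n)$. This remains true under the stated restriction on $Q$.

Conversely, let $D(Q\|P)\le\alpha<\alpha'$. Replace $(n,s,t)$ by $(jn,js,jt)$, which leaves $K/n$ unchanged. Choose type classes $T^{(j)}\subseteq\mathcal X^{jn}$ with types $Q^{(j)}\to Q$. By (1), $P(T^{(j)})\ge e^{-jn\alpha'}$ for large $j$.

A word in the neighborhood of $T^{(j)}$ has a common subsequence of length $jn(1-\sigma)$ with a word of $T^{(j)}$. Its type $Q'$ therefore satisfies
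$$\sum_x\min\{Q^{(j)}(x),\rho Q'(x)\}\ge1-\sigma .$$
There are polynomially many types. By (1) and compactness, the neighborhood has measure at most $\exp\{-jn(\varphi(Q)-o(1))\}$.

Statement 1 of Theorem 1 now gives $\varphi(Q)\le\psi(\alpha',K/n)$. Letting $\alpha'\downarrow\alpha$ proves (4). ∎
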